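# A short proof that G(r,p,n) has a perfect Hilbertian basis when gcd(n, p, r/p) = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shwartz, Adin and Roichman proved that the complex reflection group $G(r,p,n)$ has a perfect Hilbertian basis whenever $\gcd(n,p,r/p)=1$. Their basis depends on a parameter whose existence is established by a sieve. We write down a basis explicitly and verify it in a few lines, using one diagonal entry of a matrix and the product of its nonzero entries.

## 1. Introduction

### The theorem

Let $r,p,n$ be positive integers with $p\mid r$, and put $m=r/p$. Write $\mu_d$ for the group of complex $d$-th roots of unity. For a monomial matrix $g$, let $\chi(g)$ be the product of its nonzero entries, so that $\chi(gh)=\chi(g)\chi(h)$.

The group $G=G(r,p,n)$ consists of the $n\times n$ monomial matrices $g$ with nonzero entries in $\mu_r$ and with $\chi(g)\in\mu_m$. Put
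$$
d_k=kr\quad(1\le k<n),\qquad d_n=nm .
$$
Then $|G|=n!\,r^{n-1}m=d_1\cdots d_n$.

The *coinvariant algebra* of $G$ is the quotient of $\mathbb C[x_1,\dots,x_n]$ by the ideal generated by the $G$-invariants without constant term. Its Hilbert series is classical [4, 6]:
$$
\mathrm{Hilb}_G(q)=\prod_{k=1}^n\bigl(1+q+\dots+q^{d_k-1}\bigr).\tag{1}
$$
The standard derivation is recalled in the appendix.

A sequence $(u_n,\dots,u_1)$ in $G$ is a *perfect basis* if every $g\in G$ has a unique expression
$$
g=u_n^{j_n}\cdots u_1^{j_1},\qquad 0\le j_k<\operatorname{ord}(u_k).
$$
The *flag major index* of $g$ is then $\operatorname{fmaj}(g)=j_1+\dots+j_n$. The basis is *Hilbertian* if $\sum_{g\in G}q^{\operatorname{fmaj}(g)}=\mathrm{Hilb}_G(q)$.

**Theorem** (Shwartz–Adin–Roichman [8, Theorem 2.4]). *If $\gcd(n,p,r/p)=1$, then $G(r,p,n)$ has a perfect Hilbertian basis.*

### Previous work

For $p=1$ the basis is due to Adin and Roichman [1]. The general theorem is proved in [8], which also shows that the hypothesis cannot be dropped: $G(p^2,p,p)$ has no perfect Hilbertian basis for prime $p$. Bagno and Biagioli [2] and Caselli [3] express (1) through flag major indices on a subset of $G(r,1,n)$ and on a quotient of it, respectively. Later work on these bases, such as [5, 7], studies exchange laws and length in Coxeter groups.

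The only previous proof of the theorem that I know is that of [8]. Numbering and comparisons here refer to its arXiv version. It introduces elements depending on an undetermined integer $\alpha$ and proceeds in three stages.

1. It shows that $n-1$ of the elements generate a copy of $G(r,1,n-1)$, and imports the basis theorem for that group (Lemma 3.4 and Proposition 2.1).
2. It expands a power of the remaining element in that basis, projects to $S_{n-1}$, and solves a linear system over $\mathbb Z_r$. This reduces the theorem to finding $\alpha$ with $\gcd\bigl(m,(n-1)\alpha p-n\bigr)=1$.
3. It proves by contradiction that such an $\alpha$ exists, using two further lemmas (3.5 and 3.6), the Chinese Remainder Theorem and inclusion–exclusion.

### What is new

The contribution is a simpler proof of the full theorem, with an explicit basis. Stage 3 alone could be shortened by standard facts on coprime terms of arithmetic progressions, but that would leave stages 1 and 2 in place. The proof below needs none of the three stages. It does not assume the cases of symmetric groups or wreath products, which it proves along with the rest. As in [8], formula (1) is used only in the last line.

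The shape of the basis is taken from [1, 8]: weighted cycles of lengths $1,\dots,n$, with a correcting entry in the last coordinate. The cancellation in Step 3 below is the usual argument for a chain of subgroups.

The new idea is to split the weight of each short cycle into two roots of unity of coprime orders, and to correct for only one of them. A scalar matrix generated by the short cycles then satisfies two separate conditions on its order, and the gcd hypothesis applies to them directly.

As a by-product, the parameter in [8] can always be taken to be $\alpha=p^{\varphi(r)-1}\bmod m$, independently of $n$ (Section 3).

## 2. Proof of the theorem

Let $e_1,e_2,\dots$ be the standard basis vectors. For $z\in\mu_r$, let $C_k(z)$ be any matrix in $G(r,1,k)$ whose underlying permutation is a $k$-cycle and whose nonzero entries have product $z$. For example, take $e_1\mapsto e_2\mapsto\dots\mapsto e_k\mapsto ze_1$. Going once around the cycle gives
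$$
C_k(z)^k=zI_k .
$$

**Step 1: the basis.** Write $r=ab$, where every prime factor of $a$ divides $p$ and no prime factor of $b$ does. Then $\gcd(a,b)=1$, and $b\mid m$ because $b\mid pm$. Moreover
$$
\gcd(a,\;nb,\;m)=1,\tag{2}
$$
since a prime dividing all three would divide $p$, $n$ and $m$.

Choose roots of unity $\xi,\eta,\omega$ of orders $a,b,m$ respectively. Then $\xi\eta$ has order $r$. Define
$$
u_k=\operatorname{diag}\bigl(C_k(\xi\eta),\;I_{n-k-1},\;\xi^{-1}\bigr)\quad(1\le k<n),
\qquad u_n=C_n(\omega).
$$
We have $\chi(u_k)=\eta$ for $k<n$ and $\chi(u_n)=\omega$. Both values lie in $\mu_m$, so every $u_k$ lies in $G$. Also $u_k^{d_k}=I$ for every $k$.

**Step 2: if $u_k^{\,j}\in\langle u_1,\dots,u_{k-1}\rangle$, then $d_k\mid j$.** Each of $u_1,\dots,u_{k-1}$ preserves the line $\mathbb Ce_k$, so $u_k^{\,j}$ does too. Since $u_k$ permutes the first $k$ coordinate lines cyclically, $j=kt$ for some integer $t$.

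If $k<n$, then $u_1,\dots,u_{k-1}$ fix the vector $e_k$. Hence $e_k=u_k^{kt}e_k=(\xi\eta)^te_k$, and so $r\mid t$.

If $k=n$, then $u_n^{nt}=zI$, where $z=\omega^t$. Each of $u_1,\dots,u_{n-1}$ lies in the subgroup
$$
\{\,h\in G:\ he_n\in\mu_a\,e_n\ \text{ and }\ \chi(h)\in\mu_b\,\},
$$
so $zI$ does too. Thus $z^a=1$ and $z^{nb}=1$. Since also $z^m=1$, equation (2) gives $z=1$, and so $m\mid t$.

In both cases $d_k\mid j$. In particular, $u_k$ has order exactly $d_k$.

**Step 3: counting.** Suppose that
$$
u_n^{i_n}\cdots u_1^{i_1}=u_n^{j_n}\cdots u_1^{j_1},\qquad 0\le i_k,j_k<d_k,
$$
with different exponent sequences. Let $k$ be the largest index with $i_k\ne j_k$. Cancelling gives $u_k^{\,i_k-j_k}\in\langle u_1,\dots,u_{k-1}\rangle$ with $0<|i_k-j_k|<d_k$, contrary to Step 2.

So these $d_1\cdots d_n=|G|$ products are distinct, and $(u_n,\dots,u_1)$ is a perfect basis. It is Hilbertian because, by (1),
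$$
\sum_{g\in G}q^{\operatorname{fmaj}(g)}
=\prod_{k=1}^n\sum_{j=0}^{d_k-1}q^{j}
=\mathrm{Hilb}_G(q).\qquad\blacksquare
$$

**Example.** For $G(6,2,3)$ we have $a=2$ and $b=m=3$. Take $\xi=-1$ and $\eta=\omega=e^{2\pi i/3}$. Then
$$
u_3=\begin{pmatrix}0&0&\omega\\1&0&0\\0&1&0\end{pmatrix},\qquad
u_2=\begin{pmatrix}0&-\omega&0\\1&0&0\\0&0&-1\end{pmatrix},\qquad
u_1=\begin{pmatrix}-\omega&0&0\\0&1&0\\0&0&-1\end{pmatrix}.
$$
Their orders are $9,12,6$, with product $648=|G(6,2,3)|$.

## 3. A closed formula for the Shwartz–Adin–Roichman parameter

This section is not needed for the theorem. It shows that Section 2 also proves the more specific statement [8, Theorem 3.3], that a particular sequence is a perfect basis for some $0\le\alpha<m$.

Let $n\ge2$ and $\zeta=e^{2\pi i/r}$. Identify the coloured permutation $((c_1,\dots,c_n);\pi)$ of [8] with $\operatorname{diag}(\zeta^{c_1},\dots,\zeta^{c_n})$ times the permutation matrix of $\pi$. The elements of the sequence in [8] then have the form
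$$
C_n(\zeta^{p})
\qquad\text{and}\qquad
\operatorname{diag}\bigl(C_k(\zeta),\,I_{n-k-1},\,\zeta^{\alpha p-1}\bigr)\quad(k=n-1,\dots,1).\tag{3}
$$

**Corollary.** *If $\gcd(n,p,m)=1$ and $\alpha\equiv p^{\varphi(r)-1}\pmod m$, where $\varphi$ is Euler's function, then (3) is a perfect Hilbertian basis of $G(r,p,n)$.*

*Proof.* Put $s=p^{\varphi(r)}$, so that $\alpha p\equiv s\pmod r$. Since $\varphi(b)\mid\varphi(r)$, Euler's theorem gives $s\equiv1\pmod b$. If a prime power $\ell^v>1$ divides $a$, then $\ell\mid p$ and $v\le\varphi(\ell^v)\le\varphi(r)$. Hence $s\equiv0\pmod a$.

It follows that $\xi=\zeta^{1-s}$ has order $a$ and $\eta=\zeta^{s}$ has order $b$. We have $\xi\eta=\zeta$ and $\xi^{-1}=\zeta^{\alpha p-1}$. With $\omega=\zeta^p$, the sequence (3) is therefore the basis of Section 2. $\blacksquare$

Section 2 allows any $\omega$ of order $m$ and any placement of the weights around each cycle. It therefore covers the variants in [8, Remarks 3.1 and 3.2] as well.

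## Appendix: the classical formula (1)

This formula is quoted as well known in [8] and holds without the gcd hypothesis. We recall the usual argument for completeness.

Let $\zeta=e^{2\pi i/r}$. The diagonal subgroup $T$ of $G$ is generated by $\operatorname{diag}(\zeta^p,1,\dots,1)$ and the diagonal matrices with one entry $\zeta$, one entry $\zeta^{-1}$, and all other diagonal entries $1$. So a monomial is $T$-invariant exactly when its exponents are divisible by $m$ and congruent to one another modulo $r$. Put $y=(x_1\cdots x_n)^m$. The $T$-invariant polynomials are then the sums
$$
\sum_{i=0}^{p-1}y^{\,i}\,F_i(x_1^r,\dots,x_n^r),
$$
with uniquely determined polynomials $F_i$.

Since $G$ is generated by $T$ and the permutation matrices, such a sum is $G$-invariant exactly when every $F_i$ is symmetric. Hence the invariant ring is generated by $y$ and the first $n-1$ elementary symmetric polynomials in $x_1^r,\dots,x_n^r$. The $n$-th one is $y^p$.

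These $n$ forms have degrees $d_1,\dots,d_n$, and their only common zero is the origin. Any $n$ forms of positive degree in $\mathbb C[x_1,\dots,x_n]$ with no other common zero are a regular sequence (see [9, §3]). The quotient by them therefore has Hilbert series $\prod_k(1-q^{d_k})/(1-q)^n$, which is (1).

## References

1. R. M. Adin and Y. Roichman, *The flag major index and group actions on polynomial rings*, European J. Combin. 22 (2001), 431–446; arXiv:math/0002245.
2. E. Bagno and R. Biagioli, *Colored-descent representations of complex reflection groups $G(r,p,n)$*, Israel J. Math. 160 (2007), 317–347; arXiv:math/0503238.
3. F. Caselli, *Projective reflection groups*, arXiv:0902.0684.
4. C. Chevalley, *Invariants of finite groups generated by reflections*, Amer. J. Math. 77 (1955), 778–782.
5. S. Khaskeia and R. Shwartz, *Generalization of the basis theorem for the $D$-type Coxeter groups*, arXiv:2205.01097.
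6. G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954), 274–304.
7. R. Shwartz, *OGS canonical forms and exchange laws for the I and for the A-type Coxeter groups*, arXiv:1902.09373.
8. R. Shwartz, R. M. Adin and Y. Roichman, *Major indices and perfect bases for complex reflection groups*, Electron. J. Combin. 15 (2008), #R61; arXiv:0708.1675.
9. R. P. Stanley, *Invariants of finite groups and their applications to combinatorics*, Bull. Amer. Math. Soc. (N.S.) 1 (1979), 475–511.
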